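\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\defeq}{\coloneqq}
\newcommand{\sharpP}{\ensuremath{\#\mathsf{P}}}
\newcommand{\PM}{\mathsf{Matchings}}
\newcommand{\Eval}{\mathsf{Eval}}
\newcommand{\Inter}{\mathsf{Intersection}}
\newcommand{\Vol}{\mathsf{Volume}}

\title{How Hard Are Intersection Numbers on Moduli Spaces of Curves?}
\author{Claude}
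\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For nonnegative integers $d_1,\ldots,d_n$ with sum $3g-3+n$, the \emph{Witten--Kontsevich intersection number} is
$\br{\tau_{d_1}\cdots\tau_{d_n}}_g\defeq\int_{\Mbar_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n}$.
Many recursions and closed formulas compute these numbers, but none is known to run in polynomial time.
We prove that computing them is \sharpP-hard, even when the input is written in unary, and that a standard rescaling to integers is \sharpP-complete.
Evaluating Mirzakhani's Weil--Petersson volumes is \sharpP-hard as well.

The proof expands the generating polynomial of intersection numbers over chains of set partitions, with weights that depend only on block sums.
At points with coordinates of both signs, the partitions with equal block sums dominate in large genus.
A Sidon set turns these partitions into the perfect matchings of a given graph, and an identity between three angles shows that they all carry the same weight.
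\end{abstract}

\section{Introduction.}

Integrals over the moduli space of curves connect algebraic geometry with hyperbolic geometry, integrable systems and two-dimensional gravity.
The most basic ones are the intersection numbers of $\psi$-classes.
Witten conjectured~\cite{Wit91}, and Kontsevich proved~\cite{Kon92}, that their generating function solves the KdV hierarchy.
This determines every one of them by a finite recursion.
It does not say whether they can be computed \emph{efficiently}, and better formulas and algorithms have been sought ever since.

We study this question with the tools of counting complexity.
A function is \emph{\sharpP-hard} if an oracle for it allows us to count the accepting paths of any nondeterministic polynomial-time machine in polynomial time.
Such a function has no polynomial-time algorithm unless $\mathsf{FP}=\sharpP$, which would imply $\mathsf P=\mathsf{NP}$.
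All numerical inputs in this paper are written in \emph{unary}, so hardness cannot come from large numbers with short descriptions.

\paragraph{Intersection numbers and volumes.}
Let $\Mbar_{g,n}$ be the moduli space of stable curves of genus $g$ with $n$ marked points, where $2g-2+n>0$.
Let $\psi_i$ be the first Chern class of the cotangent line at the $i$-th point.
For $d\in\NN^n$ we write
\[
\br{\tau_d}_g=\br{\tau_{d_1}\cdots\tau_{d_n}}_g\defeq\int_{\Mbar_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n}.
\]
This is a nonnegative rational number, and it vanishes unless $\sum_i d_i=3g-3+n$.
For example, $\br{\tau_0^3}_0=1$ and $\br{\tau_1}_1=1/24$.

A close relative is the Weil--Petersson volume $V_{g,n}(L_1,\ldots,L_n)$ of the space of hyperbolic surfaces of genus $g$ with geodesic boundaries of lengths $L_1,\ldots,L_n$, where length zero stands for a cusp.
Mirzakhani~\cite{Mir07} showed that it is a polynomial in the lengths, whose top coefficients are the intersection numbers up to explicit factors.

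\subsection{Complexity of Intersection Numbers.}

Earlier work on this question consists of upper bounds.
We know of no earlier hardness result for either quantity, and we have not seen hardness recorded as a formal conjecture.

\paragraph{Algorithms and formulas.}
The recursion of Dijkgraaf, Verlinde and Verlinde~\cite{DVV91} is the usual way to compute $\br{\tau_d}_g$.
Its subproblems are integer partitions of size $O(g+n)$, so with memoization it takes time $\exp(O(\sqrt{g+n}))$.
Faber's algorithm~\cite{Fab99} reduces more general tautological integrals to these numbers.
Closed formulas for their generating polynomials were found by Okounkov~\cite{Oko02}, Liu and Xu~\cite{LX11}, Bertola, Dubrovin and Yang~\cite{BDY16}, Buryak~\cite{Bur17}, and Eynard and Mitsios~\cite{EM22}.
Each involves a sum over a superpolynomial number of permutations, subsets or partitions.

Several special cases are better understood.
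In fixed genus, finitely many numbers determine all others~\cite{IZ92}.
Zograf~\cite{Zog08} gave a fast algorithm for the volumes $V_{g,n}(0,\ldots,0)$.
Aggarwal~\cite{Agg21} determined the asymptotics of $\br{\tau_d}_g$ for $n=o(\sqrt g)$.

\paragraph{Hardness of related quantities.}
Hardness is known for several other numbers indexed by partitions.
Examples are Kostka numbers and Littlewood--Richardson coefficients with binary input~\cite{Nar06}, Kronecker coefficients~\cite{IMW17}, and characters of the symmetric group~\cite{IPP24}.
These problems take two or three partitions as input, and a reduction can match the parts of one against the parts of another.
An intersection number has only one list of indices.

\paragraph{Known results for monomial symmetric polynomials.}
Also related is the work of Bl\"aser, Curticapean, Dutta and Jindal~\cite{BCDJ26}, which builds on Curticapean, Limaye and Srinivasan~\cite{CLS22}.
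They prove $\mathsf{VNP}$-completeness for monomial symmetric polynomials with polynomially many distinct parts and sufficiently many variables.
Their key idea is to write the polynomial as a sum over set partitions in which a block matters only through its size and the \emph{sum} of its elements.
They then discard all partitions except those of one prescribed shape.
If the elements come from a Sidon set, the sum of a pair identifies the pair, and the surviving partitions are perfect matchings.
We borrow this use of Sidon sets, and our expansion over set partitions resembles theirs.

\subsection{Our Results.}

Our main result determines the complexity of intersection numbers up to polynomial-time Turing reductions.

\begin{theorem}\label{thm:main}
Given $g$ and $d_1,\ldots,d_n$ in unary, computing $\br{\tau_{d_1}\cdots\tau_{d_n}}_g$ is \sharpP-hard.
The rescaled number
\begin{equation}\label{eq:rescaled}
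8^{2g-2+n}\,\br{\tau_{d_1}\cdots\tau_{d_n}}_g\prod_{i=1}^n(2d_i+1)!!
\end{equation}
is a nonnegative integer, and computing it is \sharpP-complete.
\end{theorem}

In particular, none of the formulas above can be turned into a polynomial-time algorithm unless $\mathsf{FP}=\sharpP$.
Hardness of the coefficients of a polynomial does not imply hardness of its values, as the polynomial $\prod_i\sum_j a_{ij}x_j$ shows.
Volumes therefore need a further argument.

\begin{theorem}\label{thm:volumes}
Given $g$ and $\ell_1,\ldots,\ell_n\in\NN$ in unary, computing the rational number
\[
v_{g,n}(\ell)\defeq\pi^{-(6g-6+2n)}\,V_{g,n}(\pi\ell_1,\ldots,\pi\ell_n)
\]
is \sharpP-hard.
\end{theorem}

Both theorems go through the symmetric polynomial
\[
P_g(x_1,\ldots,x_n)\defeq\sum_{k\in\NN^n}\br{\tau_0^2\,\tau_k}_g\,x_1^{k_1}\cdots x_n^{k_n},
\]
which we call the \emph{$n$-point polynomial}.
It is the usual genus-$g$ $n$-point function multiplied by $(x_1+\cdots+x_n)^2$.
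As in~\cite{BCDJ26}, its hardness needs many distinct values.

\begin{theorem}\label{thm:npoint}
Given $g$ and positive integers $x_1,\ldots,x_n$ in unary, computing $P_g(x)$ is \sharpP-hard.
If the $x_i$ take only $q$ distinct values, then $P_g(x)$ can be computed in time $(n+1)^{O(q)}$ times a polynomial in the input length.
\end{theorem}

Two features of the hard instances should be noted.
They contain many insertions $\tau_0$, or many cusps, and the reductions rely on exact values.
Section~\ref{sec:conclusion} discusses both points.

\subsection{Proof Ideas.}

We reduce from counting perfect matchings in bipartite graphs.
Write $x(B)=\sum_{v\in B}x_v$.
The KdV equation gives a recursion for $P_g$ whose coefficients depend on $x$ only through such sums.
After summing over all genera with a parameter $t$, it becomes a linear differential equation on the lattice of set partitions.
A partition $\cP$ has growth rate
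\[
\exp\bigl(t^2h(\cP)/24\bigr),\qquad h(\cP)=\sum_{B\in\cP}x(B)^3 .
\]
These exponentials are also visible in Okounkov's formula~\cite{Oko02}.
The resulting expansion resembles the Binet--Minc identity in~\cite{BCDJ26}, but two difficulties appear:
\begin{itemize}
\item There are no independent variables for the different block sums, so unwanted partitions cannot be removed by a substitution.
We can only make them exponentially small.
At a positive point, however, $h$ is maximized by the partition with one block, which carries no information.
\item The weight of a partition is an iterated Gaussian integral.
It is transcendental, and it depends on the individual coordinates in each block.
Exact counting needs all surviving partitions to have the same known weight.
\end{itemize}

We resolve the first difficulty with coordinates of both signs.
Every edge of the graph gets a large negative coordinate, and every vertex gets a few positive coordinates taken from a Sidon set.
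The cube is concave on the negative axis, so $h$ is largest when each block contains one edge and all block sums are equal.
The Sidon property then forces each edge to share its block with its own endpoints.
The primary and secondary copies that mark the matching edges follow the ``actual'' and ``dummy'' elements in Garey and Johnson's reduction to 4-Partition~\cite{GJ79}.

For the second difficulty, we split each integral into the merges that build the partition and the merges that follow it.
The later merges see only the block sums, which are all equal.
The earlier merges contribute a signed sum of three angles per block, and this sum is always $-\pi/2$.

It remains to evaluate $P_g$ with an oracle for intersection numbers or volumes.
In both cases we add many marked points and extract a leading term.
This is in the spirit of the passage from Hurwitz numbers to intersection numbers by Okounkov and Pandharipande~\cite{OP09}.
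For volumes, the extra cusps produce Bessel functions, as they do in the work of Hide and Thomas~\cite{HT}, and we remove these by Richardson extrapolation.

\subsection{Organization of the Paper.}

Section~\ref{sec:prelim} fixes notation and recalls the facts we use.
Section~\ref{sec:hardness} proves that $P_g$ is hard to evaluate at integer points.
Section~\ref{sec:transfer} transfers this to intersection numbers and volumes, and Section~\ref{sec:conclusion} lists open problems.
The appendices contain the upper bounds and the proofs of two analytic lemmas.

\section{Preliminaries.}\label{sec:prelim}

We write $\le_T$ for polynomial-time Turing reductions and $\NN=\{0,1,2,\ldots\}$.
The problems we consider are the following:
\begin{itemize}
\item $\PM$: count the perfect matchings of a bipartite graph. This is \sharpP-complete~\cite{Val79}.
\item $\Eval$: compute $P_g(x)$ for $x\in\ZZ^n$. Its restriction to $x\in\ZZ_{>0}^n$ is $\Eval^+$.
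\item $\Inter$ and $\Vol$: compute $\br{\tau_d}_g$ and $v_{g,n}(\ell)$, respectively.
\end{itemize}

\subsection{Notation for Set Partitions.}

Let $V$ be a finite nonempty set and $x\in\RR^V$.
For $B\subseteq V$, let $x_B$ be the restriction of $x$ to $B$ and let $x(B)\defeq\sum_{v\in B}x_v$.
We put $\norm x\defeq\sum_v|x_v|$.

The partition of $V$ into singletons is $\bot$, and the partition with one block is $\top$.
We write $\cP\lessdot\cQ$ if $\cQ$ arises from $\cP$ by merging two blocks.
In this case $x(\cP,\cQ)$ denotes $x(B)$ for the merged block $B$.
A \emph{chain} is a sequence $\cP_0\lessdot\cdots\lessdot\cP_r$ with $r\ge0$.
Finally,
\[
h(\cP)\defeq\sum_{B\in\cP}x(B)^3,\qquad\text{so that}\qquad|h(\cP)|\le\norm x^3 .
\]

\subsection{Intersection Numbers and Volumes.}

We set $\br{\tau_d}_g=0$ if $g<0$, if $2g-2+n\le0$, or if some index is negative.

\begin{theorem}[Witten~\cite{Wit91}, Kontsevich~\cite{Kon92}]\label{thm:wk}
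For $d\in\NN^n$ and $2g-2+n>0$, the string and dilaton equations hold:
\[
\br{\tau_0\tau_d}_g=\sum_{i=1}^n\br{\tau_{d_1}\cdots\tau_{d_i-1}\cdots\tau_{d_n}}_g,
\qquad
\br{\tau_1\tau_d}_g=(2g-2+n)\br{\tau_d}_g .
\]
For all $g\ge0$ and $n\ge1$, the KdV equation holds:
\begin{equation}\label{eq:kdv}
\br{\tau_0^2\tau_1\tau_d}_g=\frac1{12}\br{\tau_0^5\tau_d}_{g-1}
+\sum_{g'+g''=g}\ \sum_{I\sqcup J=[n]}\br{\tau_0^2\tau_{d_I}}_{g'}\br{\tau_0^3\tau_{d_J}}_{g''}.
\end{equation}
\end{theorem}

Equation~\eqref{eq:kdv} is the coefficient form of $\partial_{t_1}u=u\,\partial_{t_0}u+\frac1{12}\partial_{t_0}^3u$, where $u=\partial_{t_0}^2F$ and $F$ is the exponential generating function of all intersection numbers.

\begin{theorem}[Mirzakhani~\cite{Mir07}]\label{thm:mirzakhani}
For $n\ge3$, with $\kappa_1$ the first Mumford--Morita--Miller class,
\[
V_{g,n}(L)=\int_{\Mbar_{g,n}}\exp\Bigl(2\pi^2\kappa_1+\frac12\sum_{i=1}^nL_i^2\psi_i\Bigr).
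\]
\end{theorem}

\subsection{The $n$-Point Polynomials.}

For $x=(x_v)_{v\in V}$ with $|V|=n\ge1$, the polynomial $P_g(x)$ has nonnegative coefficients and is homogeneous of degree $3g+n-1$.
We have $P_0=1$ when $n=1$, and we put $P_{-1}=0$.
Applying the string equation $N$ times gives
\begin{equation}\label{eq:string}
\sum_{d\in\NN^V}\br{\tau_0^{N+2}\tau_d}_g\,x^d=x(V)^N P_g(x).
\end{equation}
The next recursion is due to Liu and Xu~\cite{LX11}.
We include its short derivation.

\begin{lemma}\label{lem:recursion}
With $\{I,J\}$ ranging over the partitions of $V$ into two nonempty blocks,
\[
(2g+n-1)P_g(x)=\frac{x(V)^3}{12}P_{g-1}(x)+x(V)\sum_{\{I,J\}}\ \sum_{g'+g''=g}P_{g'}(x_I)P_{g''}(x_J).
\]
\end{lemma}
\begin{proof}
Multiply~\eqref{eq:kdv} by $x^d$ and sum over $d$.
By the dilaton equation, the left side becomes $(2g+n)P_g(x)$.
By~\eqref{eq:string}, the first term on the right becomes $x(V)^3P_{g-1}(x)/12$.
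The terms with $I=\emptyset$ vanish for dimension reasons, and those with $J=\emptyset$ add up to $P_g(x)$.
Every other pair $(I,J)$ contributes $x(J)P_{g'}(x_I)P_{g''}(x_J)$.
Combining $(I,J)$ with $(J,I)$ replaces $x(J)$ by $x(V)$.
\end{proof}

\begin{corollary}\label{cor:denominator}
For $x\in\ZZ^n$ and $\chi=2g+n-1$, the number $12^\chi\chi!\,P_g(x)$ is an integer.
\end{corollary}
\begin{proof}
Use induction on $\chi$, starting from $P_0=1$ at $\chi=0$.
Multiply the recursion by $12^\chi(\chi-1)!$.
The first term on the right has parameter $\chi-2$, and the two factors of each product have parameters adding up to $\chi-1$.
\end{proof}

\subsection{Sidon Sets.}

Integers $\sigma_1,\ldots,\sigma_\nu$ form a \emph{Sidon set} if the sum $\sigma_u+\sigma_v$ determines the multiset $\{u,v\}$.
We use the standard example
\begin{equation}\label{eq:sidon}
\sigma_v\defeq v+2\nu v^2\in[1,3\nu^3]\qquad(v\in[\nu]).
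\end{equation}
Here $\sigma_u+\sigma_v$ modulo $2\nu$ determines $u+v\in[2,2\nu]$.
The sum then also determines $u^2+v^2$, and hence $\{u,v\}$.

\section{Hardness of $n$-Point Polynomials.}\label{sec:hardness}

This section contains the core of the reduction.
Its goal is the following lemma.

\begin{lemma}\label{lem:pm-to-eval}
We have $\PM\le_T\Eval$.
\end{lemma}

We first expand the sum over all genera along chains of partitions.
We then construct a point $x$ whose partitions of largest growth rate correspond to perfect matchings.
Two analytic steps recover the number of these partitions.

\paragraph{Expansion over chains.}
Fix $x\in\RR^V$.
For a nonempty set $B\subseteq V$, define the power series
\[
U_B(t)\defeq\sum_{g\ge0}P_g(x_B)\,t^{2g+|B|-1}.
\]
Fix also a real number $h_0$, and put
\[
\gamma(\cP)\defeq\frac{h_0-h(\cP)}{24},\qquad
Z_\cP(t)\defeq e^{-h_0t^2/24}\prod_{B\in\cP}U_B(t).
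\]
For $0\le s\le t$, the \emph{weight} of a chain $\cP_0\lessdot\cdots\lessdot\cP_r$ on $[s,t]$ is
\begin{equation}\label{eq:weight}
\prod_{k=1}^r x(\cP_{k-1},\cP_k)
\int_{s\le t_1\le\cdots\le t_r\le t}
\exp\Bigl(-\sum_{k=0}^r\gamma(\cP_k)(t_{k+1}^2-t_k^2)\Bigr)\,dt_1\cdots dt_r,
\end{equation}
where $t_0=s$ and $t_{r+1}=t$.
Let $K_{\cP,\cQ}(s,t)$ be the total weight of all chains from $\cP$ to $\cQ$.

\begin{lemma}\label{lem:chains}
The series $U_B$ are entire, and the following statements hold.
\begin{enumerate}
\item[(a)] $Z_\cQ'(t)=-2t\gamma(\cQ)Z_\cQ(t)+\sum_{\cP\lessdot\cQ}x(\cP,\cQ)Z_\cP(t)$.
\item[(b)] $Z_\cQ(t)=\sum_\cP Z_\cP(s)K_{\cP,\cQ}(s,t)$ for $0\le s\le t$, and $Z_\cQ(t)=K_{\bot,\cQ}(0,t)$.
\item[(c)] Let $\Lambda\ge|V|^2\norm x$ and $\delta\ge0$.
Consider the chains that start at a given partition and satisfy $\gamma\ge\delta$ at all their members.
The absolute values of their weights on $[s,t]$ add up to at most $e^{\Lambda(t-s)-\delta(t^2-s^2)}$.
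\end{enumerate}
\end{lemma}
\begin{proof}
Lemma~\ref{lem:recursion} says that, as formal power series,
\[
U_B'=\frac{t\,x(B)^3}{12}\,U_B+x(B)\sum_{\{I,J\}}U_IU_J,
\]
where $\{I,J\}$ ranges over the splittings of $B$.
The product rule gives (a).
This is a linear system with polynomial coefficients, so its formal solutions are entire.
Hence every $Z_\cQ$ is entire, and so is $U_V$.
The same argument applies with $B$ in place of $V$.

Variation of constants in (a) gives
\[
Z_\cQ(t)=Z_\cQ(s)e^{-\gamma(\cQ)(t^2-s^2)}+\sum_{\cP\lessdot\cQ}x(\cP,\cQ)\int_s^te^{-\gamma(\cQ)(t^2-u^2)}Z_\cP(u)\,du .
\]
Iterating this identity proves the first part of (b).
The second part follows because $Z_\bot(0)=1$ and $Z_\cP(0)=0$ for $\cP\ne\bot$.

For (c), there are at most $|V|^{2r}$ chains with $r$ steps and a given start.
For each of them, the product in~\eqref{eq:weight} has absolute value at most $\norm x^r$, the domain has volume $(t-s)^r/r!$, and the integrand is at most $e^{-\delta(t^2-s^2)}$.
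Now sum over $r$.
\end{proof}

Applying the lemma to the point $(|x_v|)_v$ with $h_0=\norm x^3$ and $\delta=0$ bounds the coefficients.

\begin{corollary}\label{cor:size}
For $x\in\RR^n$ and $t\ge0$, we have
$\sum_{g\ge0}|P_g(x)|\,t^{2g+n-1}\le\exp\bigl(n^2\norm xt+\norm x^3t^2/24\bigr)$.
\end{corollary}

\paragraph{Point construction.}
Let $\Gamma$ be a bipartite graph with vertex set $[\nu]$ and $m\ge1$ edges, and let $\operatorname{pm}(\Gamma)$ be its number of perfect matchings.
We may assume that the two sides have equal size and that no vertex is isolated.
Let $\epsilon_v=1$ on one side and $\epsilon_v=-1$ on the other.
Take $\sigma_v$ from~\eqref{eq:sidon} and put $M\defeq20\nu^3$.
The index set $V$ and the point $x\in\ZZ^V$ are defined as follows:
\begin{itemize}
\item Each vertex $v$ has $\deg(v)$ \emph{copies} in $V$.
One is \emph{primary} and has value $M+3\sigma_v+\epsilon_v$.
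The others are \emph{secondary} and have value $M+3\sigma_v$.
Let $L$ be the total value of all copies.
\item Each edge $uv$ is an element of $V$ with value $-L-b_{uv}$, where $b_{uv}\defeq2M+3\sigma_u+3\sigma_v$.
\end{itemize}
Since $\sum_v\epsilon_v=0$, the numbers $b_{uv}$ add up to $L$.
Therefore
\[
|V|=3m,\qquad x(V)=-mL,\qquad\norm x=(m+2)L .
\]
Call a partition of $V$ \emph{balanced} if every block contains exactly one edge and has sum $-L$.

\begin{lemma}\label{lem:maximizers}
Every partition satisfies $h(\cP)\le-mL^3$, with equality if and only if $\cP$ is balanced.
Each block of a balanced partition consists of one edge and two copies.
The number of balanced partitions is
\[
\operatorname{pm}(\Gamma)\prod_{v\in[\nu]}(\deg(v)-1)!\,.
\]
\end{lemma}
\begin{proof}
Let $B$ be a block that contains $k$ edges and has sum $y$.
Then $y\le L$.
We claim that
\begin{equation}\label{eq:tangent}
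y^3\le3L^2y+2L^3k,
\end{equation}
with equality exactly when $k=1$ and $y=-L$.
If $k=0$, then $0<y\le L$, and the inequality is strict.
If $k\ge1$, the claim follows from
\[
y^3-3L^2y-2L^3k=(y+L)^2(y-2L)-2L^3(k-1).
\]
Summing~\eqref{eq:tangent} over all blocks gives $h(\cP)\le-3mL^3+2mL^3$, which proves the first statement.

In a balanced partition, the copies in the block of $uv$ have total value $b_{uv}\in(2M,3M)$.
Every copy has value in $(M,3M/2)$, so there are exactly two of them.
Suppose they belong to $u'$ and $v'$.
Then $3(\sigma_{u'}+\sigma_{v'})+\eta=3(\sigma_u+\sigma_v)$, where $\eta\in[-2,2]$ is the sum of the terms $\epsilon$ of the primary copies among them.
Reducing modulo $3$ gives $\eta=0$, and the Sidon property gives $\{u',v'\}=\{u,v\}$.
Since $\eta=0$, the two copies are both primary or both secondary.
Conversely, any such pair of copies of $u$ and $v$ has total value $b_{uv}$.

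Each vertex has one primary copy, so the edges that receive primary copies form a perfect matching.
Given any perfect matching, each vertex $v$ can distribute its secondary copies among its other edges in $(\deg(v)-1)!$ ways.
\end{proof}

\paragraph{First step.}
We compute the limiting weight of a single block.
The proof, given in Appendix~\ref{sec:angles}, evaluates three Gaussian integrals over wedges.

\begin{lemma}\label{lem:three}
Let $x_B=(a,b,c)$ with $a,b>0$ and $y\defeq a+b+c<0$. Then
\[
\lim_{t\to\infty}e^{-y^3t^2/24}\,U_B(t)=2\pi\sqrt{\frac{y}{abc}} .
\]
\end{lemma}

From now on, let $h_0\defeq-mL^3$.
Multiplying Lemma~\ref{lem:three} over the blocks shows that every balanced partition $\cP$ satisfies
\begin{equation}\label{eq:C}
Z_\cP(\infty)\defeq\lim_{t\to\infty}Z_\cP(t)=C,\qquad\text{where}\quad
C\defeq(2\pi)^m\Bigl(\frac{L^m}{\prod_{v\in V}|x_v|}\Bigr)^{1/2}.
\end{equation}
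The point is that $C$ does not depend on $\cP$.

\paragraph{Second step.}
We show that the balanced partitions dominate $U_V(t)$ already for polynomially large $t$.
Put
\[
X\defeq(m+2)L,\qquad\Lambda\defeq9m^2X,\qquad T\defeq96\Lambda .
\]
We will compare $x$ with a second point, so we state the estimate in a form that covers both.
An integer point is \emph{admissible} if it has at most $3m$ coordinates, its norm is at most $X$, and every partition satisfies $h\le h_0$, with equality only for partitions into $m$ blocks of sum $-L$ each.
For an admissible point, let $\cS$ be the set of partitions with $h=h_0$.

The point $x$ is admissible by Lemma~\ref{lem:maximizers}, and $\cS$ is its set of balanced partitions.
The point
\[
x^\circ\defeq(-L,\ldots,-L)\in\ZZ^m
\]
is also admissible, since $h(\cP)=-L^3\sum_{B\in\cP}|B|^3$ there.
For $x^\circ$ we have $\cS=\{\bot\}$ and $Z_\bot\equiv1$.

\begin{lemma}\label{lem:dominance}
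There is a real number $K$ with $|K|\ge e^{-\Lambda T}$, depending only on $m$ and $L$, such that the following holds for every admissible point.
The limits $Z_\cP(\infty)$ exist for $\cP\in\cS$, and
\[
\Bigl|\frac{Z_\top(2T)}{K}-\sum_{\cP\in\cS}Z_\cP(\infty)\Bigr|\le3e^{-96\Lambda^2}.
\]
\end{lemma}
\begin{proof}
Let $K$ be the value of $K_{\bot,\top}(T,2T)$ for the point $x^\circ$.
The weight of a chain depends only on block sums.
Hence $K_{\cP,\top}(T,2T)=K$ for every admissible point and every $\cP\in\cS$.

We first bound $K$ from below.
All block sums of $x^\circ$ are negative integers, so all chains from $\bot$ to $\top$ have weights of the same sign.
Keep one chain, and restrict its integral to $t_1\ge2T-\eta$, where $\eta\defeq1/(TX^3)$.
We have $\gamma(\bot)=0$, and $\gamma\le X^3/24$ everywhere.
On the restricted domain, the sum in the exponent of~\eqref{eq:weight} is therefore at most $(X^3/24)\cdot4T\eta<1$.
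This gives
\[
|K|\ge\frac{e^{-1}\eta^{m-1}}{(m-1)!}\ge e^{-1}(mTX^3)^{-m}\ge e^{-1-m(m+T+3X)}\ge e^{-\Lambda T}.
\]

Now fix an admissible point.
Since $h$ takes integer values, we have $\gamma=0$ on $\cS$ and $\gamma\ge1/24$ outside $\cS$.
By Lemma~\ref{lem:chains}(b),
\[
Z_\top(2T)=\sum_\cP Z_\cP(T)\,K_{\cP,\top}(T,2T).
\]
Lemma~\ref{lem:chains}(c) with $\delta=0$ gives $\sum_\cP|Z_\cP(T)|\le e^{\Lambda T}$ and $|K_{\cP,\top}(T,2T)|\le e^{\Lambda T}$.
Put $E\defeq e^{2\Lambda T-T^2/24}$.
We split the sum into three parts, using that every member of $\cS$ has exactly $m$ blocks.
\begin{itemize}
\item Suppose $\cP\notin\cS$ has at least $m$ blocks.
Then every chain from $\bot$ to $\cP$ avoids $\cS$.
By Lemma~\ref{lem:chains}(c) with $\delta=1/24$, the numbers $|Z_\cP(T)|$ for all such $\cP$ add up to at most $e^{\Lambda T-T^2/24}$.
These partitions contribute at most $E$ in absolute value.

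\item Suppose $\cP$ has fewer than $m$ blocks.
Then every chain starting at $\cP$ avoids $\cS$, so $|K_{\cP,\top}(T,2T)|\le e^{\Lambda T-3T^2/24}$.
These partitions also contribute at most $E$.

\item Suppose $\cP\in\cS$.
By Lemma~\ref{lem:chains}(a), $Z_\cP'=\sum_{\cQ\lessdot\cP}x(\cQ,\cP)Z_\cQ$.
Each such $\cQ$ has $m+1$ blocks, so the chains from $\bot$ to $\cQ$ avoid $\cS$.
Each $\cQ$ occurs for at most $9m^2$ partitions $\cP$.
Hence
\[
\sum_{\cP\in\cS}|Z_\cP'(t)|\le\Lambda e^{\Lambda t-t^2/24}.
\]
For $t\ge T$, the exponent on the right has derivative at most $-\Lambda$.
So the limits exist, and $\sum_{\cP\in\cS}|Z_\cP(T)-Z_\cP(\infty)|\le e^{\Lambda T-T^2/24}$.
The contribution of $\cS$ thus differs from $K\sum_{\cP\in\cS}Z_\cP(\infty)$ by at most $E$.
\end{itemize}
Dividing by $|K|$, the total error is at most $3e^{3\Lambda T-T^2/24}=3e^{-96\Lambda^2}$.
\end{proof}

The factor $K$ cancels when we divide the values at $x$ and at $x^\circ$.

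\begin{proof}[Proof of Lemma~\ref{lem:pm-to-eval}]
Let $U$ and $U^\circ$ be the series of the full index set for $x$ and $x^\circ$, respectively.
Let $S$ be the number of balanced partitions for $x$.
Lemma~\ref{lem:dominance} and~\eqref{eq:C} give
\[
\frac{U(2T)}{U^\circ(2T)}=\frac{SC+\varepsilon_1}{1+\varepsilon_2}
\qquad\text{with}\qquad|\varepsilon_1|,|\varepsilon_2|\le\varepsilon\defeq3e^{-96\Lambda^2}.
\]
We have $S\le(3m)^{3m}\le e^\Lambda$ and $1/C\le X^{3m/2}\le e^\Lambda$.
Therefore
\begin{equation}\label{eq:ratio}
\Bigl|\frac{U(2T)}{C\,U^\circ(2T)}-S\Bigr|\le2\varepsilon\Bigl(\frac1C+S\Bigr)\le12e^{\Lambda-96\Lambda^2}<\frac14 .
\end{equation}

It remains to compute this quotient up to an additive error of $1/4$.
All of $m,L,X,\Lambda,T$ are polynomially bounded in $\nu$.
By Corollary~\ref{cor:size} at $t=4T$, omitting the genera $g>G$ from $U(2T)$ or $U^\circ(2T)$ causes an error of at most
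\[
4^{-G}\exp(4\Lambda T+X^3T^2).
\]
The denominator is not too small, because Lemma~\ref{lem:dominance} gives
\[
|U^\circ(2T)|\ge\tfrac12|K|\,e^{h_0T^2/6}\ge\tfrac12\exp(-\Lambda T-X^3T^2).
\]
So a polynomial cutoff $G$ suffices, together with polynomially many digits of $C$.
We query $P_g(x)$ and $P_g(x^\circ)$ for $g\le G$ and round the quotient in~\eqref{eq:ratio} to obtain $S$.
Lemma~\ref{lem:maximizers} then yields $\operatorname{pm}(\Gamma)$.
\end{proof}

\section{From $n$-Point Polynomials to Intersection Numbers and Volumes.}\label{sec:transfer}

We now evaluate $P_g$ with an oracle for intersection numbers, and then with an oracle for volumes.
Throughout this section, let
\[
D\defeq3g+n-1\qquad\text{and}\qquad c_k\defeq\br{\tau_0^2\tau_k}_g\quad\text{for }k\in\NN^n\text{ with }\textstyle\sum_ik_i=D,
\]
so that $P_g(x)=\sum_kc_kx^k$.
Comparing coefficients in~\eqref{eq:string} gives, for $\sum_id_i=D+N$,
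\begin{equation}\label{eq:string-coeff}
\frac{\br{\tau_0^{N+2}\tau_d}_g}{N!}=\sum_{k\le d}\frac{c_k}{\prod_i(d_i-k_i)!}.
\end{equation}

\begin{lemma}\label{lem:eval-to-inter}
We have $\Eval\le_T\Eval^+\le_T\Inter$.
\end{lemma}
\begin{proof}
For $x\in\ZZ^n$, the function $b\mapsto P_g(x_1+b,\ldots,x_n+b)$ is a polynomial of degree at most $D$.
We evaluate it at $D+1$ consecutive integers $b>\norm x$ and interpolate to $b=0$.
This is the first reduction.

For the second, let $x\in\ZZ_{>0}^n$ and let $a>D$ be an integer.
Put $d=ax$ and $N=a\norm x-D$.
By~\eqref{eq:string-coeff},
\[
\frac{\prod_i(ax_i)!}{N!}\,\br{\tau_0^{N+2}\tau_{ax}}_g
=\sum_kc_k\prod_{i=1}^n(ax_i)(ax_i-1)\cdots(ax_i-k_i+1).
\]
The right side is a polynomial in $a$ of degree at most $D$, and its coefficient of $a^D$ is $P_g(x)$.
The queries for $a=D+1,\ldots,2D+1$ have polynomial size and determine this polynomial.
\end{proof}

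For volumes, the falling factorials are replaced by the modified Bessel functions
\[
I_k(z)=\sum_{j\ge0}\frac{(z/2)^{2j+k}}{j!\,(j+k)!}=\frac1\pi\int_0^\pi e^{z\cos\theta}\cos(k\theta)\,d\theta .
\]
Put $\widetilde I_k(z)\defeq\sqrt{2\pi z}\,e^{-z}I_k(z)$.
We need the classical asymptotic expansion of this function with an explicit error term.
Appendix~\ref{sec:bessel} proves the following version.

\begin{lemma}\label{lem:bessel}
For every $k\ge0$ there are reals $a_0=1,a_1,a_2,\ldots$ with the following property.
For all integers $R\ge1$, we have $|a_r|\le2\cdot5^kR^r$ for $r<R$, and
\[
\Bigl|\widetilde I_k(z)-\sum_{r<R}a_rz^{-r}\Bigr|\le7\cdot5^k\Bigl(\frac{2R}{z}\Bigr)^R\qquad\text{for all }z>0 .
\]
\end{lemma}

\begin{lemma}\label{lem:eval-to-vol}
We have $\Eval^+\le_T\Vol$.
\end{lemma}
\begin{proof}
Fix $x\in\ZZ_{>0}^n$ and write $P\defeq P_g(x)$.
By Corollary~\ref{cor:size}, $P$ is at most exponential in a polynomial of the input length.
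By Corollary~\ref{cor:denominator}, it suffices to approximate $P$ to polynomially many binary digits.

We first add cusps.
By Theorem~\ref{thm:mirzakhani}, the function $a\mapsto v_{g,n+N+2}(ax_1,\ldots,ax_n,0,\ldots,0)$ is a polynomial in $a^2$ of degree at most $D+N$.
Its coefficient of $a^{2(D+N)}$ is
\[
W_N\defeq\sum_{d\in\NN^n}\br{\tau_0^{N+2}\tau_d}_g\prod_{i=1}^n\frac{(x_i^2/2)^{d_i}}{d_i!}.
\]
Interpolation thus computes $W_N$ from the oracle in time polynomial in $N$ and the input length.
Substituting~\eqref{eq:string-coeff} and writing $d_i=k_i+j_i$, we obtain for $w>0$ that
\[
G(w)\defeq w^D\sum_{N\ge0}W_N\frac{(w^2/2)^N}{N!}=\sum_kc_kx^k\prod_{i=1}^nI_{k_i}(x_iw).
\]
The series has nonnegative terms, so its tail over $N>N_0$ is at most $4^{-N_0}G(2w)$.
Moreover $G(2w)\le Pe^{2w\norm x}$, because $I_k(z)\le e^z$.
For polynomially bounded integers $w$, we can therefore compute
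\[
H(w)\defeq G(w)\prod_{i=1}^n\sqrt{2\pi x_iw}\,e^{-x_iw}=\sum_kc_kx^k\prod_{i=1}^n\widetilde I_{k_i}(x_iw)
\]
to polynomially many digits in polynomial time.

Next we expand $H$ at infinity.
Let $R\ge1$ and $w\ge4R$, and put $\xi\defeq2R/w\le1/2$.
By Lemma~\ref{lem:bessel} and $x_i\ge1$, we can write
\[
\widetilde I_{k_i}(x_iw)=\sum_{r=0}^R\beta_{i,r}\,\xi^r\qquad\text{with}\quad\beta_{i,0}=1,\quad|\beta_{i,r}|\le7\cdot5^{k_i},
\]
where only $\beta_{i,R}$ depends on $w$.
Multiply these expansions over $i$.
The coefficients of $\xi^r$ for $r<R$ do not depend on $w$, and the other terms have total absolute value at most
\[
7^n5^D\sum_{r\ge R}\binom{r+n-1}{n-1}\xi^r\le7^n5^D(2\xi)^R\sum_{r\ge0}\binom{r+n-1}{n-1}2^{-r}=14^n5^D(2\xi)^R .
\]
The numbers $c_kx^k$ are nonnegative and add up to $P$.
Hence there is a polynomial $Q$ of degree less than $R$ with $Q(0)=P$ and
\begin{equation}\label{eq:H}
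|H(w)-Q(1/w)|\le14^n5^DP\,(4R/w)^R\qquad\text{for all }w\ge4R .
\end{equation}

Finally we extrapolate.
For $j\in[R]$, let $\lambda_j\defeq(-1)^{R-j}j^R/(j!\,(R-j)!)$.
The sum $\sum_j\lambda_jj^{-r}$ is the $R$-th finite difference of $j^{R-r}$ divided by $R!$.
It equals $1$ for $r=0$ and vanishes for $0<r<R$.
So $\sum_j\lambda_jQ(1/(4Rj))=P$, and~\eqref{eq:H} gives
\[
\Bigl|\sum_{j=1}^R\lambda_jH(4Rj)-P\Bigr|\le14^n5^DP\sum_{j=1}^R\frac{1}{j!\,(R-j)!}\le14^n5^DP\,\frac{2^R}{R!}.
\]
A polynomially large $R$ achieves the required accuracy.
Since $|\lambda_j|\le R^R$, polynomially many digits of each $H(4Rj)$ are enough.
\end{proof}

The main theorems follow by composing the reductions.

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:volumes} and~\ref{thm:npoint}]
Lemmas~\ref{lem:pm-to-eval}, \ref{lem:eval-to-inter} and~\ref{lem:eval-to-vol} give
\[
\PM\le_T\Eval\le_T\Eval^+\le_T\Inter\qquad\text{and}\qquad\Eval^+\le_T\Vol .
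\]
Since $\PM$ is \sharpP-hard, so are all the other problems.
The scaling factor in~\eqref{eq:rescaled} is computable in polynomial time, so the rescaled number is \sharpP-hard too.
Its membership in \sharpP{} and the algorithm of Theorem~\ref{thm:npoint} are proved in Appendix~\ref{sec:omitted}.
\end{proof}

\section{Conclusion and Open Problems.}\label{sec:conclusion}

Intersection numbers of $\psi$-classes are, after rescaling, polynomial-time equivalent to the permanent, and Weil--Petersson volumes are at least as hard.
The hardness proof uses only the string, dilaton and KdV equations, together with Mirzakhani's formula.
Three questions remain open.

\paragraph{Primitive intersection numbers:}
Is $\br{\tau_d}_g$ still \sharpP-hard when all $d_i\ge2$?
The string and dilaton equations express every intersection number of genus at least two through these, but the expression can have superpolynomially many terms.
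Likewise, our volume queries contain many cusps.

\paragraph{Approximation:}
Can $\br{\tau_d}_g$ be approximated within a factor $1+\varepsilon$ in polynomial time, uniformly in $g$ and $n$?
Our reduction reaches points with negative coordinates by interpolation, so it gives no evidence against this.

\paragraph{Algebraic complexity:}
Are the polynomials $P_g(x_1,\ldots,x_n)$ $\mathsf{VNP}$-complete when both $g$ and $n$ grow, like the polynomials in~\cite{BCDJ26}?
Our argument ends with a rounding step and places no variable weights on the edges of $\Gamma$.

\appendix

\section{Omitted Proofs.}\label{sec:omitted}

Both upper bounds are routine consequences of known recursions.

\begin{proof}[Proof of membership in Theorem~\ref{thm:main}]
Let $A_g(d)$ denote the number~\eqref{eq:rescaled}, with value zero in the unstable cases and for negative indices.
For $2g-2+n=1$, its nonzero values are $A_0(0,0,0)=8$ and $A_1(1)=1$.
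For $2g-2+n\ge2$, write the list of indices as $(k,d)$ with $d\in\NN^{n-1}$.
The recursion of~\cite{DVV91}, which is equivalent to the Witten--Kontsevich theorem, reads in this normalization
\begin{align*}
A_g(k,d)={}&8\sum_{j=1}^{n-1}(2d_j+1)\,A_g(d_1,\ldots,d_j+k-1,\ldots,d_{n-1})\\
&+4\sum_{\substack{a,b\ge0\\a+b=k-2}}\Bigl(A_{g-1}(a,b,d)+\sum_{g'+g''=g}\ \sum_{I\sqcup J=[n-1]}A_{g'}(a,d_I)\,A_{g''}(b,d_J)\Bigr).
\end{align*}
All coefficients are nonnegative integers, so $A_g$ takes values in $\NN$.

A nondeterministic machine guesses one term on the right and one of as many labels as the coefficient of that term.
It then calls itself on each factor of the term.
It rejects when a call is unstable, has a negative index, or violates the dimension condition.
In the two base cases it has $8$ and $1$ accepting paths, respectively.
In every term, the values of $2g-2+n$ for the factors add up to one less than the current value.
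So a path makes at most $2g-2+n$ stable calls, each on an input of polynomial size.
The number of accepting paths is $A_g(k,d)$.
\end{proof}

\begin{proof}[Proof of the algorithm in Theorem~\ref{thm:npoint}]
The value $P_{g'}(x_B)$ depends only on $g'$ and on the multiplicities of the $q$ values in $x_B$.
There are at most $(g+1)(n+1)^q$ such states with $g'\le g$.
We fill in the table with Lemma~\ref{lem:recursion}, grouping the subsets $I$ by their multiplicity vectors.
Each group has a size given by a product of binomial coefficients, and there are at most $(n+1)^q$ groups.
All entries have polynomial bit length by Corollaries~\ref{cor:denominator} and~\ref{cor:size}.
\end{proof}

\section{Proof of Lemma~\ref{lem:three}.}\label{sec:angles}

Apply Lemma~\ref{lem:chains}(b) to the three-element set $B$ with $h_0=y^3$.
Then $\gamma(\top)=0$ and $Z_\top(t)=e^{-y^3t^2/24}U_B(t)$.
There are three chains from $\bot$ to $\top$.
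Each first merges two coordinates $p,q$ and then adds the remaining coordinate $r$.
Merging two blocks with sums $p$ and $q$ increases $h$ by $3pq(p+q)$, so this chain has weight
\[
(p+q)\,y\int_{0\le t_1\le t_2\le t}e^{-(\alpha t_1^2+\beta t_2^2)/8}\,dt_1\,dt_2,
\qquad\alpha\defeq pq(p+q),\quad\beta\defeq(p+q)ry .
\]
We have $a,b>0$, while $c$, $y$, $a+c$ and $b+c$ are negative.
It follows that $\alpha,\beta>0$ for all three chains.

Substitute $u_1=\sqrt\alpha\,t_1$ and $u_2=\sqrt\beta\,t_2$, and let $t\to\infty$.
The domain becomes a wedge with opening angle
\[
\theta_r\defeq\arctan\sqrt{\frac\alpha\beta}=\arctan\sqrt{\frac{pq}{ry}}\in\Bigl(0,\frac\pi2\Bigr).
\]
In polar coordinates, the integral is $4\theta_r/\sqrt{\alpha\beta}$.
Since $\alpha\beta=(p+q)^2abcy$, and $p+q$ is positive only for the chain with $r=c$, we obtain
\begin{equation}\label{eq:angles}
\lim_{t\to\infty}Z_\top(t)=\frac{4y}{\sqrt{abcy}}\,(\theta_c-\theta_a-\theta_b).
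\end{equation}
Here the three angles are labelled by the coordinate that is merged last.
Now
\[
\tan\theta_a+\tan\theta_b=\sqrt{\frac cy}\,\frac{a+b}{\sqrt{ab}},
\qquad
1-\tan\theta_a\tan\theta_b=1-\frac cy=\frac{a+b}{y}.
\]
As $y<0$, the addition formula gives $\tan(\theta_a+\theta_b)=-\sqrt{cy/(ab)}=-\cot\theta_c$.
Since $\theta_a+\theta_b\in(0,\pi)$, this means $\theta_a+\theta_b=\theta_c+\pi/2$.
The right side of~\eqref{eq:angles} is therefore $-2\pi y/\sqrt{abcy}=2\pi\sqrt{y/(abc)}$.
\qed

\section{Proof of Lemma~\ref{lem:bessel}.}\label{sec:bessel}

Let $T_k$ be the Chebyshev polynomial with $T_k(\cos\theta)=\cos k\theta$.
Substituting $s=1-\cos\theta$ in the integral for $I_k$ gives
\[
\widetilde I_k(z)=\sqrt{\frac z\pi}\int_0^2e^{-zs}s^{-1/2}f(s)\,ds,
\qquad f(s)\defeq\frac{T_k(1-s)}{\sqrt{1-s/2}} .
\]
The recurrence $T_{k+1}(u)=2uT_k(u)-T_{k-1}(u)$ shows that $|T_k(u)|\le5^k$ for complex $|u|\le2$.
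Hence $|f|\le2\cdot5^k$ on the closed unit disk.
By Cauchy's estimate, the Taylor coefficients of $f$ satisfy $|f_r|\le2\cdot5^k$, and $f_0=1$.

Write $(1/2)_r\defeq\frac12\cdot\frac32\cdots(r-\frac12)$, so that
\begin{equation}\label{eq:gamma}
\sqrt{\frac z\pi}\int_0^\infty e^{-zs}s^{r-1/2}\,ds=(1/2)_r\,z^{-r}.
\end{equation}
We take $a_r\defeq(1/2)_rf_r$.
The bound on $a_r$ follows from $(1/2)_r\le R^r$ for $r\le R$.

Let $f^{<R}(s)\defeq\sum_{r<R}f_rs^r$.
By~\eqref{eq:gamma}, integrating $f^{<R}$ over $[0,\infty)$ in place of $f$ over $[0,2]$ gives exactly $\sum_{r<R}a_rz^{-r}$.
The error has two sources:
\begin{itemize}
\item We have $|f-f^{<R}|\le4\cdot5^k(2s)^R$ on $[0,1/2]$, and $|f^{<R}|\le4\cdot5^k(2s)^R$ on $[1/2,\infty)$.
By~\eqref{eq:gamma}, these together contribute at most $4\cdot5^k(2R/z)^R$.
\item The part of the original integral with $s\ge1/2$ corresponds to $\cos\theta\le1/2$.
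Its absolute value is at most $\sqrt{2\pi z}\,e^{-z/2}\le3e^{-z/4}$.
Since $z^Re^{-z/4}\le(4R/e)^R$, this is at most $3(2R/z)^R$.
\end{itemize}
Adding the two bounds proves the lemma.
\qed

\end{document}
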